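\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\renewcommand{\P}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
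\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SB}{SB}

\title[Algebras of prime degree under specialization]{Essential dimension and cyclicity of algebras of prime degree under specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. We show that the essential dimension of a central simple algebra of degree $p$ cannot increase under specialization, unless the residue characteristic is $p$ and the specialized algebra is cyclic. It follows that the essential dimension of $\PGL_p$ over an algebraically closed field of any positive characteristic, including $p$, is at most its value in characteristic zero. We also show that a division algebra of degree $p\geqslant5$ in characteristic $p$ is cyclic if and only if its Severi--Brauer variety contains a genus one curve of degree $p$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
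\tableofcontents

\section{Introduction}

Let $K/k$ be a field extension and $D$ be a central simple $K$-algebra of degree $n$, or equivalently, a $\PGL_n$-torsor over $K$. A field $k\subset F\subset K$ is a field of definition of $D$ if $D\simeq B\otimes_FK$ for some central simple $F$-algebra $B$. The essential dimension $\ed_k(D)$ is the least value of $\trdeg_k(F)$ for such $F$, and $\ed_k(\PGL_n)$ is the largest value of $\ed_k(D)$ as $K$ and $D$ vary.

Reichstein and Scavia~\cite{RS} studied the behavior of the essential dimension of $G$-torsors under specialization, extending work of Brosnan, Reichstein and Vistoli~\cite{BRV} on finite groups. For connected $G$ in positive residue characteristic, their method needs a reduction of structure to a finite subgroup of order prime to that characteristic. For $G=\PGL_p$ in residue characteristic $p$ there is no such subgroup, and an algebra may be wildly ramified over its field of definition. Our main theorem says that when this happens, the specialized algebra is forced to be cyclic.

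\begin{thm}\label{thm.main}
Let $A\subset R$ be complete discrete valuation rings with fraction fields $k\subset K$ and residue fields $k_0\subset K_0$, such that a uniformizer of $A$ is also a uniformizer of $R$. Let $\D$ be an Azumaya $R$-algebra of prime degree $p$. Then at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\ed_{k_0}(\D_{K_0})\leqslant\ed_k(\D_K)$;
\item $\Char(k_0)=p$ and $\D_{K_0}$ is cyclic.
\end{enumerate}
In either case, $\ed_{k_0}(\D_{K_0})\leqslant\max\{2,\ed_k(\D_K)\}$.
\end{thm}

Neither alternative (ii) nor the assumption on uniformizers can be omitted; see Section~\ref{sect.counter}.

We give two applications to essential dimension. They remove the restrictions on the characteristic in \cite[Theorems 1.5 and 1.6]{RS} for $G=\PGL_p$. The first was previously available for $\Char(k_0)>p$.

\begin{thm}\label{thm.group}
Let $p$ and $\ell$ be primes, possibly equal. If $k$ is a field of characteristic zero and $k_0$ is a field containing $\cl{\F}_\ell$, then
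\[\ed_k(\PGL_p)\geqslant\ed_{k_0}(\PGL_p).\]
\end{thm}

In the second we use the terminology for $G$-varieties from \cite[Section 1]{RS}.

\begin{thm}\label{thm.map}
Let $k$ be an algebraically closed field of any characteristic, and let $X$, $Y$ be primitive generically free $\PGL_p$-varieties over $k$, with $X$ smooth. If there is an equivariant rational map $Y\dashrightarrow X$, not necessarily dominant, then $\ed_k(X)\geqslant\ed_k(Y)$.
\end{thm}

Alternative (ii) leads to Albert's problem: is every division algebra of prime degree $p$ cyclic? A positive answer gives $\ed_k(\PGL_p)=2$ for algebraically closed $k$. The answer is positive for $p=2$, for $p=3$ by Wedderburn, and for $p=5$ by a recent theorem of Belmans and Van den Bergh~\cite{BVdB}. For $p\geqslant7$ the problem is open, and one knows that $2\leqslant\ed_{\mathbb C}(\PGL_p)\leqslant(p-1)(p-2)/2$; see~\cite{LRRS}.

Our next theorem shows that in characteristic $p$ cyclicity follows from conditions which appear much weaker. Call a field extension of degree $p$ \emph{solvable} if it is purely inseparable, or separable with solvable Galois closure. For a torsor $X$ under an abelian variety over $K$, let
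\[\partial\colon\Pic(X_{K_s})^{\Gal(K_s/K)}\longrightarrow\Br(K)\]
be the obstruction to descending a line bundle from the separable closure $K_s$. Its image is the kernel of $\Br(K)\to\Br(X)$.

\begin{thm}\label{thm.cyclic}
Let $D$ be a division algebra of degree $p\geqslant5$ over a field $K$ of characteristic $p$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $D$ is cyclic.
\item $D$ has a solvable maximal subfield.
\item $\PGL_1(D)$ has a finite $K$-subgroup scheme of order $p^r$, where $1\leqslant r\leqslant p-3$.
\item $[D]=\pm\partial(\lambda)$ for an ample class $\lambda$ on a torsor under an abelian variety, whose Euler characteristic $\chi(\lambda)$ is not divisible by $p^2$.
\item The Severi--Brauer variety $\SB(D)$ contains a smooth geometrically connected curve of genus one and degree $p$.
\end{enumerate}
\end{thm}

A subgroup scheme of order $p^{p-2}$ always exists; see Remark~\ref{rem.bound}. Thus extending the range in (c) by one would solve Albert's problem in characteristic $p$.

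Condition (e) is a refined form of the question of Clark and Saltman on splitting Brauer classes by genus one curves. It holds for $p=5$ by de Jong and Ho~\cite{dJH}, and over number fields by~\cite{AAS}. For arbitrary Brauer classes the question has a negative answer~\cite{RS26}. The implication (a)$\Rightarrow$(e) is essentially due to Antieau and Auel \cite[Theorem C]{AA}; see~\cite{MR} for other relations between genus one curves and cyclic algebras. The implication (b)$\Rightarrow$(a) uses only Albert's classical methods, and we claim no novelty for it; compare~\cite{RoSa} for solvable subfields in other characteristics. Our contribution is that each of (c), (d) and (e) implies cyclicity.

These conditions make sense in every characteristic, and they force cyclicity after specialization.

\begin{thm}\label{thm.mixed}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and residue field $K_0$ of characteristic $p\geqslant5$, and let $\D$ be an Azumaya $R$-algebra of degree $p$. If $\D_K$ is a division algebra satisfying one of the conditions (b)--(e), then $\D_{K_0}$ and $\D_K$ are both cyclic.
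\end{thm}

These results fall short of the central problems of the subject. We do not compute $\ed(\PGL_p)$ or settle Albert's problem for any $p\geqslant7$, and our method does not answer the following question for composite $n$.

\begin{question}
Does Theorem~\ref{thm.group} hold for $\PGL_n$ whenever $\ell$ divides $n$?
\end{question}

\section{Preliminaries}

\subsection{Division algebras over complete fields}\label{sect.complete}
Let $F$ be a complete discretely valued field with residue field $F_0$, and let $B$ be a division $F$-algebra of finite dimension, possibly commutative. The valuation extends uniquely to $B$. If $B_0$ is the residue division ring and $e(B/F)$ is the index of the value groups, then
\begin{equation}\label{e.ef}
[B:F]=e(B/F)\,[B_0:F_0];
\end{equation}
see \cite[Sections 12 and 13]{Reiner}.

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $K_0$. Since $\PGL_p$ is smooth, reduction modulo $\pi$ is a bijection $H^1(R,\PGL_p)\to H^1(K_0,\PGL_p)$. Hence an Azumaya $R$-algebra $\D$ of degree $p$ is split unless $\D_{K_0}$ is a division algebra. In that case every non-zero element of $\D_K$ is a power of $\pi$ times a unit of $\D$. Thus $\D_K$ is a division algebra with residue algebra $\D_{K_0}$, and
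\begin{equation}\label{e.unram}
e(\D_K/K)=1.
\end{equation}

\subsection{Solvable maximal subfields}
We use Galois's theorem that a transitive subgroup of the symmetric group on $p$ letters is solvable if and only if it has a normal subgroup of order $p$. Such a group is conjugate to a group of affine permutations of $\F_p$.

\begin{lemma}\label{lem.solv}
Let $D$ be a division algebra of degree $p$ over a field $K$ of characteristic $p$. If $D$ has a solvable maximal subfield $L$, then $D$ is cyclic.
\end{lemma}

\begin{proof}
First suppose that $L=K(y)$ with $y^p\in K$. This case is Albert's. Conjugation by $y$ is an automorphism $\sigma\neq1$ of $D$ with $(\sigma-1)^p=0$. Choose $z\in D$ such that $w=\sigma(z)-z$ is non-zero and fixed by $\sigma$. Then $x=zw^{-1}$ satisfies $\sigma(x)=x+1$, so $K(x)/K$ is cyclic of degree $p$.

Now suppose that $L/K$ is separable, with Galois closure $N$. Let $K'$ be the fixed field of the normal subgroup of order $p$ in $\Gal(N/K)$. Then $\Delta=\Gal(K'/K)$ has order $m$ dividing $p-1$, and $D_{K'}$ is a division algebra split by $N$. Hence $[D_{K'}]=\psi\cup b$, where $\psi\in H^1(K',\Z/p)$ defines $N/K'$ and $b\in K'^\times/K'^{\times p}$. We write the last group additively.

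There is a character $\omega\colon\Delta\to\F_p^\times$ such that $\delta\psi=\omega(\delta)\psi$. Since $[D_{K'}]$ is $\Delta$-invariant, we have $\psi\cup b=\psi\cup(\omega(\delta)\,\delta b)$ for every $\delta\in\Delta$. Therefore
\[b'=\frac1m\sum_{\delta\in\Delta}\omega(\delta)\,\delta b\]
satisfies $\psi\cup b'=[D_{K'}]\neq0$ and $\delta b'=\omega(\delta)^{-1}b'$.

Let $M'\subset K'^{1/p}$ be obtained by adjoining to $K'$ the $p$-th root of a representative of $b'$. Then $M'$ has degree $p$ over $K'$, splits $D$, and is stable under $\Delta$. The field $M=(M')^\Delta$ has degree $p$ over $K$, and $M^p\subset(K')^\Delta=K$. As $[M':M]=m$ is prime to $p$, the field $M$ splits $D$. So $M$ embeds in $D$, and the first case applies.
\end{proof}

\begin{lemma}\label{lem.residue}
Let $R$ and $\D$ be as in Section~\ref{sect.complete}, with $\D_{K_0}$ a division algebra. If $\D_K$ has a solvable maximal subfield $L$, then so does $\D_{K_0}$.
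\end{lemma}

\begin{proof}
By \eqref{e.unram} and \eqref{e.ef}, the residue field $L_0\subset\D_{K_0}$ has degree $p$ over $K_0$. If it is inseparable, we are done. Otherwise $L/K$ is unramified, and the Galois closures of $L/K$ and $L_0/K_0$ have the same group.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}

If $\D_{K_0}$ is split, then (i) holds. We may therefore assume that $\D_{K_0}$ and $\D_K$ are division algebras.

Choose a field of definition $k\subset F'\subset K$ of $\D_K$ with $\trdeg_k(F')=\ed_k(\D_K)$. Let $F$ be the topological closure of $F'$ in $K$. It is a complete discretely valued field with the same residue field $F_0$ as $F'$. Elements of $F'$ whose residues are algebraically independent over $k_0$ are algebraically independent over $k$. Hence
\begin{equation}\label{e.trdeg}
\trdeg_{k_0}(F_0)\leqslant\ed_k(\D_K).
\end{equation}

Write $\D_K=B\otimes_FK$. Then $B$ is a division algebra, and its valuation is the restriction of that of $\D_K$. Since $F$ contains a uniformizer of $K$, \eqref{e.unram} shows that $e(B/F)=1$. By \eqref{e.ef}, the residue algebra $B_0\subset\D_{K_0}$ has dimension $p^2$ over $F_0$.

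\smallskip
\textbf{Case 1.} $B_0$ is not commutative. Its dimension over its center is then a square greater than $1$ dividing $p^2$, so its center is $F_0$. The homomorphism $B_0\otimes_{F_0}K_0\to\D_{K_0}$ has simple source and is an isomorphism by dimension. Thus $F_0$ is a field of definition of $\D_{K_0}$, and (i) follows from \eqref{e.trdeg}.

\smallskip
\textbf{Case 2.} $B_0$ is a field. Every element of $B$ has degree at most $p$ over $F$, so every element of $B_0$ has degree $1$ or $p$ over $F_0$. By the primitive element theorem, $B_0/F_0$ is not separable. Hence $\Char(k_0)=p$, and there is an integral element $x\in B$ whose residue generates a purely inseparable extension of $F_0$ of degree $p$.

We claim that $L=F(x)$ is solvable over $F$. We may assume that it is separable, with Galois closure $N$. The wild inertia subgroup $P$ is a normal $p$-subgroup of $\Gal(N/F)$. It is non-trivial, because the residue extension of $N/F$ is not separable. Since $\Gal(N/F)$ is a transitive group of degree $p$, the group $P$ has order $p$, and the claim follows.

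The subalgebra $L\otimes_FK$ of $\D_K$ is a maximal subfield. It is solvable over $K$: either it is inseparable, or the group of its Galois closure is a subgroup of $\Gal(N/F)$. By Lemmas~\ref{lem.residue} and~\ref{lem.solv}, $\D_{K_0}$ is cyclic, so (ii) holds.

\smallskip
Finally, a cyclic algebra of degree $p$ in characteristic $p$ is a symbol algebra $[a,b)$, with generators $x,y$ and relations $x^p-x=a$, $y^p=b$, $yxy^{-1}=x+1$. In case (ii) the algebra $\D_{K_0}$ is thus defined over a field $k_0(a,b)$. This proves the last assertion.
\qed

\section{Proofs of Theorems~\ref{thm.group} and~\ref{thm.map}}

By Tsen's theorem, a non-split central simple algebra has essential dimension at least $2$ over an algebraically closed base field.

\begin{proof}[Proof of Theorem~\ref{thm.group}]
We follow the reduction in \cite[Section 5]{RS}. By \cite[Lemma 2.4]{RS}, the essential dimension of a group does not increase when the base field is extended, is unchanged if the smaller field is algebraically closed, and is attained over a finitely generated subextension. So we may assume that $k=\cl\Q$ and $k_0=\cl\F_\ell$, and choose a number field $L$ with
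\[\ed_L(\PGL_p)=\ed_{\cl\Q}(\PGL_p)\geqslant2.\]

Complete $L$ at a prime above $\ell$, pass to the maximal unramified extension, and complete again. The resulting field $k'$ has valuation ring $A$ with residue field $k_0$. Let $D_0$ be a central simple algebra of degree $p$ over a field $K_0\supset k_0$. There is a complete discrete valuation ring $R\supset A$ with the same uniformizer and with residue field $K_0$; see \cite[Theorem 29.1]{Mat}. Let $K$ be its fraction field, and lift $D_0$ to an Azumaya $R$-algebra $\D$. By Theorem~\ref{thm.main},
\[\ed_{k_0}(D_0)\leqslant\max\{2,\ed_{k'}(\D_K)\}\leqslant\ed_L(\PGL_p).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.map}]
Let $D$ be the algebra over $K=k(Y)^{\PGL_p}$ determined by $Y$, so that $\ed_k(Y)=\ed_k(D)$. We may assume that $D$ is not split. Then $D'=D\otimes_KK((t))$ is not split either, and $\ed_k(D')\geqslant2$.

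The map $Y\dashrightarrow X$ gives a rational point on the twist of $X$ by $D'$. Since $X$ is smooth and $K((t))$ is a large field, \cite[Lemmas 7.3 and 7.4]{RS} yield $\ed_k(X)\geqslant\ed_k(D')$. Applying Theorem~\ref{thm.main} to $k[[t]]\subset K[[t]]$, we obtain
\[\ed_k(D)\leqslant\max\{2,\ed_{k((t))}(D')\}\leqslant\ed_k(D')\leqslant\ed_k(X).\qedhere\]
\end{proof}

\section{Finite subgroup schemes}

In this section $p\geqslant5$. We begin with a fact about permutations, which underlies Burnside's theorem on groups of prime degree; compare~\cite{Muller}. For $0\leqslant d\leqslant p-1$, let $U_d$ be the space of functions $\F_p\to\F_p$ given by polynomials of degree at most $d$. Translation by $1$ acts on $U_{p-1}$ as a single Jordan block. Hence the $U_d$ are the only non-zero translation-invariant subspaces.

\begin{lemma}\label{lem.burnside}
If a permutation $\gamma$ of $\F_p$ preserves $U_d$ for some $1\leqslant d\leqslant p-3$, then $\gamma$ is affine.
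\end{lemma}

\begin{proof}
Permutations preserve the non-degenerate pairing $(f,g)\mapsto\sum_if(i)g(i)$. Since $\sum_ii^j=0$ for $0\leqslant j\leqslant p-2$, we have $U_d^\perp=U_{p-2-d}$. So we may assume that $1\leqslant d$ and $2d<p$.

Represent $\gamma$ by a polynomial $f$ of degree less than $p$. The functions $f,f^2,\dots,f^d$ lie in $U_d$. By induction, the polynomials $f,f^2,\dots,f^d$ have degree at most $d$. Indeed, if $j<d$ and $\deg(f^j)\leqslant d$, then $f^{j+1}$ has degree at most $2d<p$, so it is the unique polynomial of degree less than $p$ representing its function. Thus $d\deg(f)\leqslant d$, and $\deg(f)=1$.
\end{proof}

\begin{prop}\label{prop.subgroup}
Let $D$ be a division algebra of degree $p$ over a field $K$ of characteristic $p$. If $\PGL_1(D)$ has a subgroup scheme $H$ of order $p^r$ with $1\leqslant r\leqslant p-3$, then $D$ has a solvable maximal subfield.
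\end{prop}

\begin{proof}
Suppose first that $H$ is \'etale. The center of the $p$-group $H(K_s)$ is non-trivial and Galois-stable. Let $C$ be its preimage in $D_{K_s}^\times$. The $p^r$-th power of every element of $C$ is a scalar. Commutators in $C$ are therefore scalars of $p$-power order, and so they are trivial. The linear span of $C$ descends to a commutative subalgebra $L\neq K$ of $D$ with $L^{p^r}\subset K$. This is a purely inseparable maximal subfield.

Now suppose that $H$ is not \'etale. Then $\Lie(H)$ is a non-zero restricted Lie subalgebra of $D/K$, of dimension at most $r$. Choose $x\in D\setminus K$ whose class lies in $\Lie(H)$. We will show that $K(x)$ is solvable, and may assume that it is separable. The classes of $x,x^p,\dots,x^{p^r}$ in $D/K$ are linearly dependent. So $P(x)\in K$ for a non-zero additive polynomial $P$ over $K$ of degree at most $p^r$. The differences of the conjugates of $x$ are roots of $P$. They span an $\F_p$-subspace $W\subset K_s$ of dimension $d$, where $1\leqslant d\leqslant r$.

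Let $\Gamma$ be the Galois group of the minimal polynomial of $x$. Label the conjugates $x_i$, $i\in\F_p$, so that $\Gamma$ contains the cycle $i\mapsto i+1$. The functions
\[i\longmapsto\varphi(x_i-x_0)+c,\qquad\varphi\in W^*,\quad c\in\F_p,\]
form a space $U$ of dimension $d+1$. It is $\Gamma$-invariant, because $\Gamma$ acts linearly on $W$ and
\[x_{\gamma(i)}-x_0=\gamma(x_i-x_0)+(x_{\gamma(0)}-x_0).\]
In particular it is translation-invariant, so $U=U_d$. By Lemma~\ref{lem.burnside}, $\Gamma$ consists of affine permutations, and is solvable.
\end{proof}

\begin{rmk}\label{rem.bound}
Let $L$ be any separable maximal subfield of $D$. In characteristic $p$, the elements of $L$ of trace zero form a subspace which contains $K$ and is closed under $p$-th powers. Its image in $D/K$ is a restricted subalgebra of dimension $p-2$. It corresponds to a subgroup scheme of $\PGL_1(D)$ of height one and order $p^{p-2}$.
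\end{rmk}

A finite subgroup of an affine group may lose points under specialization. The next lemma shows that in our situation it cannot lose all of its non-trivial points.

\begin{lemma}\label{lem.closure}
Let $R$ and $\D$ be as in Section~\ref{sect.complete}, with $\D_{K_0}$ a division algebra. If $\PGL_1(\D_K)$ has a subgroup scheme $H$ of order $p^r$, $r\geqslant1$, then $\PGL_1(\D_{K_0})$ has a subgroup scheme of order $p^s$ for some $1\leqslant s\leqslant r$.
\end{lemma}

\begin{proof}
The group $\mathcal G=\PGL_1(\D)$ is the open subscheme of the projective space $\P(\D)$ where the reduced norm is invertible. The schematic closure $Z$ of $H$ in $\P(\D)$ is flat and projective with finite generic fiber. Hence it is finite and flat of rank $p^r$. Since $R$ is complete, $Z$ is a disjoint union of local schemes. Write $Z=Z'\sqcup Z''$, where $Z'$ consists of those whose closed point lies in $\mathcal G$.

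The closure $Z\cap\mathcal G$ of $H$ in $\mathcal G$ is a flat quasi-finite subgroup scheme, and $Z'$ is its finite part. So $Z'$ is a finite flat subgroup scheme of $\mathcal G$. Its generic fiber is a subgroup of $H$, hence its rank is $p^s$ for some $0\leqslant s\leqslant r$.

The reduced norm vanishes at each closed point of $Z''$. The residue field of such a point splits $\D_{K_0}$, so its degree over $K_0$ is divisible by $p$. Consequently $p$ divides the rank $p^r-p^s$ of $Z''$, and $s\geqslant1$. The special fiber of $Z'$ is the required subgroup.
\end{proof}

We now construct such subgroups from abelian varieties. We need the following facts, valid in every characteristic, about an ample line bundle $\mathcal L$ on an abelian variety $J$; see \cite[Sections 16 and 23]{Mumford} and \cite[Chapters V and VI]{MB}. The space $H^0(\mathcal L)$ has dimension $\chi(\mathcal L)$. The stabilizer $K(\mathcal L)\subset J$ of the class of $\mathcal L$ is a finite group scheme of order $\chi(\mathcal L)^2$. The theta group, a central extension of $K(\mathcal L)$ by $\Gm$, acts absolutely irreducibly on $H^0(\mathcal L)$, with $\Gm$ acting by scalar multiplication.

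\begin{lemma}\label{lem.theta}
Let $X$ be a torsor under an abelian variety over any field $K$, and let $\lambda$ be a Galois-invariant ample class with $\chi(\lambda)=pm$, where $p\nmid m$. Then the $p$-primary part of $\partial(\lambda)$ is the class of an algebra of degree $p$ whose automorphism group has a subgroup scheme of order $p$ or $p^2$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ represent $\lambda$ on $X_{K_s}$. Isomorphisms between $\mathcal L$ and its Galois conjugates are unique up to scalars. Hence $\End H^0(\mathcal L)$ descends to a central simple $K$-algebra $B$ of degree $pm$ and class $\pm\partial(\lambda)$. Likewise $K(\mathcal L)$, the theta group $\Theta$, and the homomorphism $\Theta\to\GL_1(B)$ descend to $K$.

Write $K(\mathcal L)=M_1\times M_2$, where $M_1$ and $M_2$ have orders $p^2$ and $m^2$. Let $\Theta_i\subset\Theta$ be the preimage of $M_i$, and let $B_i\subset B$ be the smallest linear subspace through which $\Theta_i\to B$ factors. This is a subalgebra. As $\P(B_i)$ is the linear span of the image of the finite scheme $M_i$, we have $\dim(B_1)\leqslant p^2$ and $\dim(B_2)\leqslant m^2$.

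The commutator pairing $M_1\times M_2\to\Gm$ is trivial, since the orders are coprime. So $B_1$ and $B_2$ commute. By absolute irreducibility they generate $B$. Counting dimensions gives $B=B_1\otimes_KB_2$, with $B_1$ central simple of degree $p$. Its class is the $p$-primary part of $[B]$. The image of $M_1$ in $\PGL_1(B_1)$ is non-trivial because $B_1\neq K$, so it has order $p$ or $p^2$. Finally, an algebra and its opposite have the same automorphism group.
\end{proof}

The first paragraph of this proof also shows that the index of $\partial(\lambda)$ divides $\chi(\lambda)$ for every invariant ample class $\lambda$.

\section{Proofs of Theorems~\ref{thm.cyclic} and~\ref{thm.mixed}}

\begin{proof}[Proof of Theorem~\ref{thm.cyclic}]
(e)$\Rightarrow$(d). The curve is a torsor under its Jacobian. Its hyperplane class $\lambda$ has $\chi(\lambda)=p$ and $\partial(\lambda)=\pm[D]$.

(d)$\Rightarrow$(c). The index $p$ of $D$ divides $\chi(\lambda)$. Apply Lemma~\ref{lem.theta}, noting that $2\leqslant p-3$.

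The implications (c)$\Rightarrow$(b) and (b)$\Rightarrow$(a) are Proposition~\ref{prop.subgroup} and Lemma~\ref{lem.solv}.

(a)$\Rightarrow$(e). We recall the construction of~\cite{AA}, in order to keep track of the degree. By Deuring's theorem there is an elliptic curve $E$ over $\F_p$ with exactly $p$ rational points. Then $E[p]\simeq\Z/p\times\mu_p$. Embed $E$ in $\P^{p-1}$ by the linear system $|p\cdot0|$. Translations define a homomorphism $E[p]\to\PGL_p$ with non-degenerate commutator pairing.

The preimage of $\mu_p$ in $\GL_p$ is of multiplicative type, so it spans an \'etale subalgebra $S$ of the matrix algebra over $\F_p$. Lift the generator of $\Z/p$ to a matrix $y$, scaled so that $y^p=1$. By non-degeneracy, $y$ permutes the weight spaces of $S$ over $\cl\F_p$ freely. Hence there are $p$ of them, and conjugation by $y$ makes $S$ a Galois $\Z/p$-algebra, say of class $\psi_0$.

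Under conjugation, $\Z/p$ fixes $y$ and acts on $S$ as its Galois group. The group $\mu_p$ fixes $S$ and multiplies $y$ by a faithful character. So, after a suitable choice of the isomorphism $E[p]\simeq\Z/p\times\mu_p$, the twist of the matrix algebra by
\[(\psi,b)\in H^1(K,\Z/p)\times H^1(K,\mu_p)\]
is the cyclic algebra $(\psi_0+\psi,b)$. Every cyclic $K$-algebra of degree $p$ has this form. Thus $\SB(D)$ is the twist of $\P^{p-1}$ by an $E[p]$-torsor, and the twist of $E$ by this torsor is the required curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.mixed}]
Since $\D_K$ is not split, $\D_{K_0}$ is a division algebra. The proofs of (e)$\Rightarrow$(d)$\Rightarrow$(c) above did not use the characteristic, so $\D_K$ satisfies (b) or (c). By Lemma~\ref{lem.residue} or Lemma~\ref{lem.closure}, the same condition holds for $\D_{K_0}$. By Theorem~\ref{thm.cyclic}, $\D_{K_0}$ has a cyclic maximal subfield $L_0$. The unramified extension $L/K$ with residue field $L_0$ is cyclic of degree $p$. It splits $\D_K$, because $\D$ has split reduction over its valuation ring. Hence $\D_K$ is cyclic.
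\end{proof}

\section{Some consequences of Theorems~\ref{thm.cyclic} and~\ref{thm.mixed}}

\begin{cor}
Let $C$ be a smooth projective geometrically connected curve of genus one over a field $K$ of characteristic $p\geqslant5$. Assume that $C$ has a divisor of degree not divisible by $p^2$. Then every class of order $p$ in $\Br(K)$ which is split by $C$ is the class of a cyclic algebra of degree $p$.
\end{cor}

\begin{proof}
Write the class as $\partial(\lambda)$. Adding a multiple of the given divisor to $\lambda$ does not change $\partial(\lambda)$. So we may assume that $\deg(\lambda)=\chi(\lambda)$ is positive and not divisible by $p^2$. The index of $\partial(\lambda)$ is a power of $p$ dividing $\chi(\lambda)$, so it equals $p$. Now apply Theorem~\ref{thm.cyclic}(d).
\end{proof}

\begin{cor}
Let $p\geqslant5$. Suppose that every division algebra of degree $p$ in characteristic zero satisfies one of the conditions (b)--(e). Then every division algebra of degree $p$ in characteristic $p$ is cyclic, and $\ed_k(\PGL_p)=2$ for every field $k$ of characteristic $p$.
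\end{cor}

\begin{proof}
Lift the algebra to a Cohen ring of its center and apply Theorem~\ref{thm.mixed}.
\end{proof}

\begin{example}
Let $K$ be a field of characteristic zero containing a primitive $p$-th root of unity, $p\geqslant5$. Let $S\subset\PGL_p$ be the normalizer of the non-toral subgroup $(\Z/p)^2$. An algebra $D$ induced by an $S$-torsor satisfies (c), because the twist of $(\Z/p)^2$ lies in $\PGL_1(D)$. The Galois action on this twist can be through the non-solvable group $\operatorname{SL}_2(\F_p)$. Nevertheless, if $K$ is complete and discretely valued with residue characteristic $p$, and $D$ extends to an Azumaya algebra over the valuation ring, then $D$ is cyclic.
\end{example}

\section{Counterexamples}\label{sect.counter}

\begin{example}
Inequality (i) of Theorem~\ref{thm.main} can fail. Let $k_0=\F_p(x,y)$ and $K_0=\F_p(s,y,u)$. Embed $A=k_0[[t]]$ in $R=K_0[[t]]$ by
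\[t\mapsto t,\qquad y\mapsto y,\qquad x\mapsto s^p-st^{p-1}+ut^p.\]
This is well defined because $s^p$ and $y$ are algebraically independent. Let $\D=[u,y)$ over $R$. Since $xt^{-p}=(s/t)^p-s/t+u$, we have $\D_K\simeq[xt^{-p},y)$. Thus $\ed_k(\D_K)=0$.

The algebra $\D_{K_0}$ is not split. Indeed, the $y$-adic valuation is inert in the Artin--Schreier extension defined by $u$, so $y$ is not a norm. If $\ed_{k_0}(\D_{K_0})$ were $0$, then $\D_{K_0}$ would descend to $\F_p(s,y)$, the algebraic closure of $k_0$ in $K_0$. Specializing at $u=0$ would show that it is split. Hence $\ed_{k_0}(\D_{K_0})>\ed_k(\D_K)$.
\end{example}

\begin{example}\label{ex.ramified}
The assumption on uniformizers is needed even in characteristic zero. Let $k_0=\mathbb C(a)$ and $K_0=\mathbb C(a,u)$. Embed $A=k_0[[t]]$ in $R=K_0[[\pi]]$ by $t\mapsto u\pi^2$, and let $\D$ be the quaternion algebra $(a,u)$. Then $\D_K\simeq(a,t)$, so $\ed_k(\D_K)=0$. On the other hand, $\D_{K_0}$ is not split, while its specialization at $u=1$ is split. As above, $\ed_{k_0}(\D_{K_0})=1$.
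\end{example}

\begin{rmk}
The statement of \cite[Theorem 1.2]{RS} assumes only that the maximal ideal of $A$ is contained in that of $R$. Example~\ref{ex.ramified} shows that one should assume that it generates the maximal ideal of $R$, as is done in the appendix of that paper. This stronger condition holds in the proofs of \cite[Theorems 1.5 and 1.6]{RS}. The lemmas from~\cite{RS} quoted above do not depend on that theorem.
\end{rmk}

\end{document}
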